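\documentclass[leqno,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\AND}{\quad\textrm{and}\quad}

\title{A short proof of the Kawashima--Po\"els criterion\\
for $p$-adic Hurwitz zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

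\maketitle

\begin{abstract}
Kawashima and Po\"els recently found an explicit condition on a prime power $p^r$ under which $1,\zeta_p(3,p^{-r}),\zeta_p(5,p^{-r}),\dots,\zeta_p(m-1,p^{-r})$ are linearly independent over $\Q$, with a companion statement for differences of values at even integers. We give a short, self-contained proof of their theorem, based on a single family of rational functions. It uses no determinant, no Poincar\'e--Perron theorem and no computer algebra, and it yields better constants. We also show that one value of the parameters has to be removed from the companion statement.
\end{abstract}

\textit{Key words and phrases}: $p$-adic Hurwitz zeta function, linear independence, Volkenborn integral, Pad\'e approximation.

\medskip

\textit{MSC 2020}: 11J72 (primary), 11J61, 33C20 (secondary).

\section{Introduction}

Ball and Rivoal~\cite{BR} showed that the values of the Riemann zeta function at odd integers $s\ge3$ span an infinite-dimensional space over $\Q$. They summed a rational function over the positive integers, and a reflection symmetry of this function removed the even zeta values from the result. Sprang~\cite{Sp} carried the method over to $p$-adic $L$-values, with a Volkenborn integral in place of the sum; see also Lai, Lupu and Sprang~\cite{LLS}.

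Such dimension bounds do not tell us whether a prescribed family of values is linearly independent. In that direction, Calegari~\cite{Cal} proved that $\zeta_2(3)$ and $\zeta_3(3)$ are irrational. Beukers~\cite{Beu} recovered this with continued fractions, and treated many values of the $p$-adic Hurwitz zeta function $\zeta_p(s,x)$ at $s=2,3$. The linear independence of $1,\zeta_p(2,1/p),\dots,\zeta_p(m,1/p)$ follows from the work of Bel~\cite{Bel} when $\log p\gg m^2$, and Kawashima and Po\"els~\cite{KP1} weakened this condition to $\log p\gg m\log m$. In~\cite{KP}, they obtained a much better range for $p$ by keeping only the odd values of~$s$.

\medskip

\noindent{\bf Our motivation.} The proof in~\cite{KP} is long. It involves a formal Mellin transform, the non-vanishing of a determinant, several identities certified by Zeilberger's algorithm and, for $1,\zeta_p(3,x),\zeta_p(5,x)$, a matrix recurrence found by computer. The purpose of this article is to prove the same theorem by an argument that can be checked by hand and that treats all $m$ at once.

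\subsection{Main results}

Let $m\ge3$ be an integer and $M=\lfloor(m-1)/2\rfloor$. The constant used in~\cite{KP} is
\[
C_0(m)=\begin{cases}
(2M^2)^M&\textrm{if $m$ is odd},\\
1&\textrm{if $m=4$ or $m=6$},\\
(2M)^M(M+1)^{M+1}&\textrm{if $m\ge8$ is even}.
\end{cases}
\]
Put $\kappa=2\pi$ for even $m$ and $\kappa=\pi$ for odd $m$. Our proof produces the constant
\[
C_1(m)=(\sin\theta_m)^{2-m},\qquad\textrm{where }\ \theta_m=\min\Big\{\frac\pi2,\frac{\kappa}{m-2}\Big\}.
\]
For $i=0,1$ we write
\[
f_i(m)=\log C_i(m)+m-1+\sum_{j=1}^{M-1}\frac{2M}{j}.
\]
Finally, let $r_2=2$, and $r_p=1$ for odd primes $p$. The following is~\cite[Theorem~1.1]{KP}.

\begin{theorem}\label{thm:main}
Let $p$ be a prime, and let $m\ge3$ and $r\ge r_p$ be integers with $(p,r,m)\ne(2,2,3)$. Assume that
\begin{equation}\label{eq:hyp0}
f_0(m)<2\Big(r+\frac1{p-1}\Big)\log p.
\end{equation}
\begin{enumerate}
\item For even $m$, the numbers $1$ and $\zeta_p(s,p^{-r})$, $s=3,5,\dots,m-1$, are linearly independent over~$\Q$.
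\item For odd $m$, the numbers $1$ and $\zeta_p(s,p^{-r}+\frac12)-\zeta_p(s,p^{-r})$, $s=2,4,\dots,m-1$, are linearly independent over~$\Q$.
\end{enumerate}
\end{theorem}

\begin{remark}
The triple $(2,2,3)$ satisfies~\eqref{eq:hyp0} and is not excluded in~\cite{KP}. The conclusion is false for it, because $\zeta_2(2,\frac34)=\zeta_2(2,\frac14)$. In Remark~\ref{rem:exception} we prove this equality, and we show that the statement becomes true when the difference is replaced by the sum.
\end{remark}

We will derive Theorem~\ref{thm:main} from a sharper result.

\begin{theorem}\label{thm:sharp}
In Theorem~\ref{thm:main}, the hypothesis~\eqref{eq:hyp0} can be replaced by
\[
\begin{cases}
f_1(m)<2r\log2\ \textrm{ and }\ r\ge3&\textrm{if $p=2$ and $m$ is odd},\\[2pt]
f_1(m)<2\big(r+\frac1{p-1}\big)\log p&\textrm{otherwise}.
\end{cases}
\]
\end{theorem}

For $r=1$, the table compares the rounded lower bounds on $p$ listed in~\cite{KP} with those given by Theorem~\ref{thm:sharp}.
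\[
\begin{array}{|c|c|c|c|c|c|c|c|c|}
\hline
m&5&6&7&8&9&10&11&12\\ \hline
\textrm{\cite{KP}}&431&89&10^5&7\cdot10^5&9\cdot10^7&5\cdot10^8&9\cdot10^{10}&6\cdot10^{11}\\ \hline
\textrm{Theorem~\ref{thm:sharp}}&67&89&7\cdot10^3&5\cdot10^3&2\cdot10^6&6\cdot10^5&7\cdot10^8&2\cdot10^8\\ \hline
\end{array}
\]

\noindent{\bf Our strategy.} A linear relation between the values at a point $x$ determines one linear form $\varphi$ on $p$-adic analytic functions (Section~\ref{sec:umbral}). We apply it to the rational functions
\begin{equation}\label{eq:R}
R_{n,\ell}(t)=\frac{(2t+n-1)\,\big(t(t+n-1)\big)^\ell\,(t)_n^m}{n!^{m-2}\,(t-x)_{n+1}\,(t+x-1)_{n+1}},
\end{equation}
and study the numbers $\varphi(R_{n,\ell})$ in three steps.
\begin{itemize}
\item Summation by parts writes them as integer combinations of the terms of one sequence (Section~\ref{sec:construction}).
\item Infinitely many of those with $\ell<M$ are non-zero. This follows from an induction on $\ell$ and the Chinese remainder theorem (Section~\ref{sec:nonzero}).
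\item They are $p$-adically small rational numbers with controlled denominators, and a complex integral bounds their absolute values (Section~\ref{sec:estimates}).
\end{itemize}
The product formula then gives a contradiction (Section~\ref{sec:proof}).

\begin{remark}[{\bf Comparison with earlier work}]
No result of~\cite{KP} is used, but several of its ideas are. Up to the choice of the factor depending on $\ell$, the numbers $\varphi(R_{n,\ell})$ are combinations of the remainders of the Pad\'e approximants of~\cite[Section~6]{KP}, which extend those of Beukers~\cite{Beu} and Pr\'evost~\cite{Pre}. The difference operator, the plan of expanding in a basis adapted to it, the size of the denominator and the $p$-adic estimate also come from~\cite{KP}. The simplifications are the following.
\begin{itemize}
\item Theorem~\ref{thm:nonzero} replaces the determinant of~\cite[Section~7]{KP}.
\item The identity~\eqref{eq:saal} gives the integrality of the coefficients for both parities of $m$. In~\cite[Section~8.1]{KP} it is proved with Zeilberger's algorithm and used for odd $m$ only; we observe that it is the Pfaff--Saalsch\"utz sum. Guo and Zeng~\cite{GZ} use the $q$-analogue of that sum in the same way for Schmidt's problem.
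\item The first-order recurrence~\eqref{eq:rec} replaces the series expansions of~\cite[Sections~4 and~5]{KP} and the Gaudron--R\'emond formula used there for the denominators.
\item Proposition~\ref{prop:arch} replaces the growth estimates of~\cite[Sections~8 and~9.2]{KP} and the whole appendix of~\cite{KP}. It relies on a classical integral for the Bernoulli numbers, for which see Touchard~\cite{Tou} and Pr\'evost~\cite{Pre}.
\end{itemize}
Applying a Volkenborn integral to a rational function is the point of view of~\cite{Sp}.
\end{remark}

\section{Notation}\label{sec:notation}

We write $(a)_n=a(a+1)\cdots(a+n-1)$ and $d_N=\mathrm{lcm}(1,\dots,N)$. The prime number theorem gives $\log d_N\sim N$. For a prime $q$, the absolute value $|\cdot|_q$ is normalized by $|q|_q=1/q$. By Legendre's formula, $|n!|_q^{1/n}$ is at least $q^{-1/(q-1)}$ and tends to this number. For $x\in\Q$ we put
\[
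L_q(x)=\log|x|_q+\frac{\log q}{q-1}\quad\textrm{if }|x|_q>1,\qquad L_q(x)=0\quad\textrm{otherwise}.
\]

\noindent{\bf The $p$-adic Hurwitz zeta function.} The Bernoulli numbers are given by $u/(e^u-1)=\sum_kB_ku^k/k!$, and $|B_k|_p\le p$ by the von Staudt--Clausen theorem. For an integer $s\ge2$ and $z\in\Q_p$ with $|z|_p>1$, the series
\[
Z_s(z)=\frac1{s-1}\sum_{k\ge0}\binom{1-s}{k}B_kz^{1-s-k}
\]
therefore converges. Let $\omega(z)$ be the unique product of a power of $p$ and a root of unity of $\Q_p$ such that $z/\omega(z)\in1+p^{r_p}\Z_p$. The definition of $\zeta_p$ in~\cite[Definition~11.2.5]{Coh}, adopted in~\cite{KP}, reads
\begin{equation}\label{eq:zeta}
\zeta_p(s,z)=\omega(z)^{s-1}Z_s(z)\qquad(|z|_p\ge p^{r_p}).
\end{equation}
For $|z|_p>1$ we set
\[
F_s(z)=\begin{cases}
Z_s(z)&\textrm{if $s$ is odd},\\
2^{-s}\big(Z_s(\frac z2)-Z_s(\frac{z+1}2)\big)&\textrm{if $s$ is even}.
\end{cases}
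\]

\noindent{\bf Standing conventions.} Write $m=2M+1+\delta$ with $\delta\in\{0,1\}$, and put
\[
\ee=(-1)^m\AND S_m=\{2+\delta+2\nu\ ;\ 0\le\nu<M\}.
\]
Each $s\in S_m$ satisfies $2\le s<m$ and $(-1)^{s-1}=\ee$. In Sections~\ref{sec:umbral} to~\ref{sec:estimates} we fix $x\in\Q$ with $|x|_p>1$ and integers $\lambda_s$ ($s\in S_m$), not all zero, and we write
\[
F(z)=\sum_{s\in S_m}\lambda_sF_s(z)\AND J(g)=\sum_{s\in S_m}\lambda_s\frac{g^{(s-1)}(0)}{(s-1)!}.
\]
Note that $J(g)=0$ when $t^m$ divides $g(t)$. Implied constants may depend on $p$, $m$, $x$ and the $\lambda_s$.

\section{The umbral transform}\label{sec:umbral}

Let $\cA$ be the algebra of power series $h=\sum_kh_kt^k$ over $\Q_p$ with $h_k\to0$, normed by $\max_k|h_k|_p$. It contains $1/(z-t)$ when $|z|_p>1$, and the polynomials are dense in it. Differentiation and the substitutions $t\mapsto at+b$ with $a,b\in\Z$ are continuous on $\cA$. So is the linear form
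\[
\beta(h)=\sum_{k\ge0}(-1)^kB_kh_k,
\]
which is the Volkenborn integral of $h(-t)$.

\begin{definition}
For $h\in\cA$, put $\varphi(h)=\sum_{s\in S_m}\lambda_s\varphi_s(h)$, where
\[
(s-1)!\,\varphi_s(h)=\begin{cases}
\beta\big(h^{(s-2)}(t)\big)&\textrm{if $s$ is odd},\\
\frac12\,\beta\big(h^{(s-2)}(2t)-h^{(s-2)}(2t-1)\big)&\textrm{if $s$ is even}.
\end{cases}
\]
\end{definition}

The form $\varphi$ is continuous and maps $\Q[t]$ into $\Q$. The next proposition collects the properties that we need.

\begin{proposition}\label{prop:phi}
\leavevmode
\begin{enumerate}
\item\label{phi:diff} For $g\in\cA$, we have $\varphi\big(g(t)-\ee g(t-1)\big)=J(g)$.
\item\label{phi:F} For $|z|_p>1$, we have
\[
\varphi\Big(\frac1{z-t}\Big)=F(z)=F(1-z)\AND F(z)-\ee F(z+1)=\sum_{s\in S_m}\frac{\lambda_s}{z^s}.
\]
\item\label{phi:padic} If $h\in\Q[t]$ has degree at most $d$ and $h(\Z)\subseteq\Z$, then $|\varphi(h)|_p=O\big((d+1)^m\big)$.
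\item\label{phi:int} There is a function $W$, continuous on the line $\mathrm{Re}\,t=\frac12$, with $W(\frac12+\ii\tau)=O(e^{-\kappa|\tau|})$, such that for each $h\in\Q[t]$ the rational number $\varphi(h)$ is equal to
\[
\psi(h):=\frac1{2\pi\ii}\int_{1/2-\ii\infty}^{1/2+\ii\infty}h(t)W(t)\,dt.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Applying $\beta$ to each coefficient of the power series $e^{ut}$ in $u$ gives $\beta(e^{ut})=ue^u/(e^u-1)$. Consequently
\begin{equation}\label{eq:beta}
\beta\big(h(t)-h(t-1)\big)=h'(0)\AND\beta\big(h(1-t)\big)=\beta(h)
\end{equation}
hold for $h=e^{ut}$, hence for polynomials, hence for all $h\in\cA$.

\ref{phi:diff} Use the first identity in~\eqref{eq:beta} with $h=g^{(s-2)}(t)$ for odd $s$, and with $h=g^{(s-2)}(2t)$ for even~$s$.

\ref{phi:F} The binomial series gives $\beta((z-t)^{1-s})=(s-1)Z_s(z)$, whence $\varphi_s(1/(z-t))=F_s(z)$. The second identity in~\eqref{eq:beta} then gives
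\begin{equation}\label{eq:reflection}
Z_s(1-z)=(-1)^{s-1}Z_s(z),
\end{equation}
and so $F_s(1-z)=F_s(z)$ for both parities of $s$. The last formula is~\ref{phi:diff} for $g=1/(z-t)$.

\ref{phi:padic} Let $\Delta h=h(t+1)-h(t)$ and $\|h\|=\sup_{a\in\Z}|h(a)|_p$. For every polynomial $h$,
\[
h'=\sum_{k\ge1}\frac{(-1)^{k-1}}k\Delta^kh\AND\beta(h)=\sum_{k\ge0}\frac{(-1)^k}{k+1}(\Delta^kh)(1),
\]
as one checks again on $e^{ut}$. If $\deg h\le d$, only the terms with $k\le d$ remain, so that $\|h'\|\le d\|h\|$ and $|\beta(h)|_p\le(d+1)\|h\|$. The substitutions $t\mapsto2t$ and $t\mapsto2t-1$ do not increase $\|\cdot\|$, and the bound follows.

\ref{phi:int} Let $w(t)=\pi\cot\pi t$ if $m$ is even and $w(t)=\pi/\sin\pi t$ if $m$ is odd, and put
\[
W(t)=\sum_{s\in S_m}\lambda_s\frac{(-1)^{s-1}}{(s-1)!}\,w^{(s-1)}(t).
\]
Then $W(t+1)=\ee W(t)$, the poles of $W$ are the integers, and its principal part at $0$ is $\sum_s\lambda_st^{-s}$. As $s\ge2$, we have $W(t)=O(e^{-\kappa|\mathrm{Im}\,t|})$ for $|\mathrm{Im}\,t|\ge1$. Any $h\in\Q[t]$ can be written $g(t)-\ee g(t-1)$ with $g\in\Q[t]$. The residue theorem and~\ref{phi:diff} give
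\[
\psi(h)=\frac1{2\pi\ii}\Big(\int_{\mathrm{Re}\,t=1/2}-\int_{\mathrm{Re}\,t=-1/2}\Big)g(t)W(t)\,dt=J(g)=\varphi(h).\qedhere
\]
\end{proof}

\section{Construction of the approximations}\label{sec:construction}

For $n\ge0$, let $Y_n=t(t+n-1)$. The polynomials fixed by $t\mapsto1-n-t$ form the ring $\Q[Y_n]$, and those which change sign form $(2t+n-1)\Q[Y_n]$. We set $V_n=(t)_n^m\,\Q[Y_n]$ and
\[
K_n(t)=\frac{n!}{(t-x)_{n+1}(t+x-1)_{n+1}}\in\cA,\qquad
\nabla_nH=\frac{H(t)-\ee H(t-1)}{2t+n-2}.
\]

\begin{definition}
For $H\in\Q[t]$, put $I_n(H)=\varphi\big((2t+n-1)K_nH\big)$. For integers $n,\ell,k\ge0$, put
\[
H_{n,\ell}=\frac{(t)_n^m\,Y_n^\ell}{n!^{m-1}},\qquad
\Lambda_{n,\ell}=I_n(H_{n,\ell})=\varphi(R_{n,\ell}),\qquad
u_k=I_0\Big(\frac{(t-k)_{2k}}{k!^2}\Big),
\]
where $R_{n,\ell}$ is the rational function~\eqref{eq:R}.
\end{definition}

The polynomials $H_{n,\ell}$, $\ell\ge0$, form a basis of $V_n$. This section proves the following result.

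\begin{theorem}\label{thm:construction}
Let $n\ge1$ and $\ell\ge0$.
\begin{enumerate}
\item\label{con:parts} If $H\in V_n$ is non-zero, then $\nabla_nH$ lies in $V_{n-1}$, has degree $\deg H-1-\delta$, and satisfies $I_n(H)=I_{n-1}(\nabla_nH)$.
\item\label{con:int} We have $\Lambda_{n,\ell}\in\Z u_0+\Z u_1+\dots+\Z u_{Mn+\ell}$.
\end{enumerate}
\end{theorem}

\subsection{A basis adapted to the difference operator}

For $n,k\ge0$, consider the polynomial
\[
E_{n,k}=(t)_n^\delta\,\frac{(t-k)_{n+2k}}{k!^2},
\]
of degree $(1+\delta)n+2k$. Thus $u_k=I_0(E_{0,k})$.

\begin{lemma}\label{lem:basis}
For $n\ge1$ and $k\ge0$, we have
\begin{align}
\nabla_nE_{n,k}&=(n+k)^\delta E_{n-1,k},\label{eq:lower}\\
Y_nE_{n,k}&=(k+1)^2E_{n,k+1}+(k+1)(n+k)E_{n,k},\label{eq:Y}\\
\frac{(t)_n^2}{n!^2}\,E_{n,k}&=\binom{n+k}k^2\sum_{i=0}^n\binom niE_{n,k+i}.\label{eq:saal}
\end{align}
\end{lemma}

\begin{proof}
With $a=t+n-1$ and $b=t-1$, we have $a+b=2t+n-2$,
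\[
E_{n,k}(t)=a^\delta(a+k)E_{n-1,k}(t)\AND E_{n,k}(t-1)=b^\delta(b-k)E_{n-1,k}(t).
\]
So~\eqref{eq:lower} reduces to $(a+k)+(b-k)=a+b$ when $\delta=0$, and to $a(a+k)-b(b-k)=(a+b)(n+k)$ when $\delta=1$. Identity~\eqref{eq:Y} comes from $(t-k-1)(t+n+k)=Y_n-(k+1)(n+k)$.

The Pfaff--Saalsch\"utz sum~\cite[Section~2.2]{Bai} is
\[
\sum_{i=0}^n(-1)^i\binom ni\frac{(a)_i(b)_i}{(c)_i(1+a+b-c-n)_i}=\frac{(c-a)_n(c-b)_n}{(c)_n(c-a-b)_n}.
\]
Take $a=k+1-t$, $b=t+n+k$ and $c=k+1$. The $i$-th term becomes $\binom niE_{n,k+i}/E_{n,k}$, and the right-hand side becomes $(t)_n^2/(k+1)_n^2$. This is~\eqref{eq:saal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:construction}}

We have $n!^\delta H_{n,\ell}=Y_n^\ell\,\big((t)_n^2/n!^2\big)^ME_{n,0}$. Hence~\eqref{eq:Y} and~\eqref{eq:saal} provide integers $a_k$ such that
\begin{equation}\label{eq:expansion}
H_{n,\ell}=\frac1{n!^\delta}\sum_{k=0}^{Mn+\ell}a_kE_{n,k}.
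\end{equation}

\ref{con:parts} By~\eqref{eq:expansion}, $H$ is a combination of the $E_{n,k}$, so~\eqref{eq:lower} gives the degree of $\nabla_nH$. Write $H=(t)_n^mA(Y_n)$ and $h(t)=(t+n-1)^mA(Y_n)$. Then
\[
H(t)-\ee H(t-1)=(t)_{n-1}^m\big(h(t)-h(2-n-t)\big).
\]
The last factor changes sign under $t\mapsto2-n-t$, and therefore $\nabla_nH\in V_{n-1}$.

Reducing to a common denominator, we find $(2t+n-1)K_n(t)=K_{n-1}(t)-K_{n-1}(t+1)$. The function $g(t)=K_{n-1}(t+1)H(t)$ is divisible by $t^m$, so $\varphi(g(t))=\ee\varphi(g(t-1))$ by Proposition~\ref{prop:phi}\,\ref{phi:diff}. It follows that
\[
I_n(H)=\varphi(K_{n-1}H)-\varphi(g)=\varphi\big(K_{n-1}(t)\,(H(t)-\ee H(t-1))\big)=I_{n-1}(\nabla_nH).
\]

\ref{con:int} Applying~\ref{con:parts} $n$ times, and then~\eqref{eq:expansion} and~\eqref{eq:lower}, we get
\[
\Lambda_{n,\ell}=I_0(\nabla_1\cdots\nabla_nH_{n,\ell})=\sum_{k=0}^{Mn+\ell}a_k\binom{n+k}k^\delta u_k.
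\]
This completes the proof.\qed

\section{Non-vanishing of the approximations}\label{sec:nonzero}

\begin{theorem}\label{thm:nonzero}
There is an $\ell$ with $0\le\ell<M$ such that $\Lambda_{n,\ell}\ne0$ for infinitely many $n$.
\end{theorem}

The proof rests on the following lemma.

\begin{lemma}\label{lem:crt}
For each even $n\ge2$, the form $\varphi$ does not vanish identically on $(2t+n-1)V_n$.
\end{lemma}

\begin{proof}
Choose $s$ with $\lambda_s\ne0$. By the Chinese remainder theorem, there is a unique $g\in\Q[t]$ of degree less than $m(n+1)$ with
\[
g(t)\equiv\ee^j(t+j)^{s-1}\pmod{(t+j)^m}\qquad(0\le j\le n).
\]
Since $n$ is even and $(-1)^{s-1}=\ee$, the polynomial $\ee g(-n-t)$ satisfies the same congruences, so it equals $g(t)$. Hence $h(t)=g(t)-\ee g(t-1)$ changes sign under $t\mapsto1-n-t$. The congruences for $j$ and $j+1$ show that $(t+j)^m$ divides $h$ for $0\le j<n$. As $(t)_n$ is fixed by $t\mapsto1-n-t$, we conclude that $h\in(2t+n-1)V_n$. Finally, $\varphi(h)=J(g)=\lambda_s\ne0$.
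\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:nonzero}}]
Suppose that $\Lambda_{n,\ell}=0$ for all $n\ge n_0$ and all $\ell<M$. We show by induction that the same holds for every $\ell$. Let $\ell\ge M$ and $n\ge n_0$. By Theorem~\ref{thm:construction}\,\ref{con:parts}, the polynomial $\nabla_{n+1}H_{n+1,\ell-M}$ lies in $V_n$ and has degree $mn+2\ell$. It is thus equal to $\sum_{i\le\ell}b_iH_{n,i}$ with $b_\ell\ne0$, and
\[
\Lambda_{n+1,\ell-M}=\sum_{i=0}^{\ell}b_i\Lambda_{n,i}.
\]
By the induction hypothesis, this equation reduces to $b_\ell\Lambda_{n,\ell}=0$, as required.

So $I_n$ vanishes on $V_n$ for all $n\ge n_0$. The polynomial $1/K_n$ is fixed by $t\mapsto1-n-t$. For each $H\in V_n$ we therefore have $H/K_n\in V_n$, and $\varphi((2t+n-1)H)=I_n(H/K_n)=0$. This contradicts Lemma~\ref{lem:crt}.
\end{proof}

\section{Estimates}\label{sec:estimates}

Throughout this section, $0\le\ell<M$ and $n\ge2$, and \emph{we assume that $F(x)\in\Z$}.

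\subsection{Denominators of the approximations}

\begin{proposition}\label{prop:den}
The numbers $\Lambda_{n,\ell}$ are rational. There are positive integers $D_n$ such that
\[
|D_n\Lambda_{n,\ell}|_q\le e^{2M(n+1)L_q(x)}\ \textrm{ for every prime $q$},\AND
\lim_{n\to\infty}\frac{\log D_n}n=m-1+\sum_{j=1}^{M-1}\frac{2M}j.
\]
\end{proposition}

\begin{proof}
Put $N=M(n+1)$ and
\[
\Pi_\nu=\prod_{j=1}^\nu d_{\lfloor N/j\rfloor},\qquad D_n=d_N^2\,\Pi_{M-1}\,\Pi_{M-1+\delta}.
\]
The limit follows from the prime number theorem, since $2M+\delta=m-1$. By Theorem~\ref{thm:construction}\,\ref{con:int}, it is enough to prove the other assertions for $u_0,\dots,u_N$ in place of $\Lambda_{n,\ell}$.

As $(2t-1)K_0=1/(t-x)+1/(t+x-1)$, Proposition~\ref{prop:phi}\,\ref{phi:F} gives $u_0=-2F(x)\in\Z$. For $k\ge1$,
\[
k^2E_{0,k}=(t-k)(t+k-1)E_{0,k-1}=\big((x-k)(x+k-1)+1/K_0\big)E_{0,k-1}.
\]
Applying $I_0$, we obtain
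\begin{equation}\label{eq:rec}
k^2u_k=(x-k)(x+k-1)u_{k-1}+c_k,\qquad\textrm{where }c_k=\varphi\big((2t-1)E_{0,k-1}\big).
\end{equation}
The solution of this recurrence is
\begin{equation}\label{eq:uk}
u_k=\binom{x-1}k\binom{x+k-1}ku_0+\sum_{j=1}^k\binom{x-j-1}{k-j}\binom{x+k-1}{k-j}\frac{c_j}{j^2\binom kj^2}.
\end{equation}
We examine the three kinds of factors in~\eqref{eq:uk}.

First, for $a\in\Z$ and $0\le i\le N$ we have $|\binom{x+a}i|_q\le e^{NL_q(x)}$. Indeed, this binomial coefficient lies in $\Z_q$ if $|x|_q\le1$, and has absolute value $|x|_q^i/|i!|_q$ otherwise.

Second, $j\binom kj$ divides $d_N$, because its inverse is $\int_0^1v^{j-1}(1-v)^{k-j}\,dv$.

Third, \eqref{eq:lower} with $n=1$ and Proposition~\ref{prop:phi}\,\ref{phi:diff} give
\[
c_j=j^{-\delta}J(E_{1,j-1})=j^{-\delta}J\Big(t^{1+\delta}\prod_{i=1}^{j-1}\Big(\frac{t^2}{i^2}-1\Big)\Big).
\]
So $c_j$ is an integer combination of numbers $j^{-\delta}(i_1\cdots i_\nu)^{-2}$ with $\nu<M$ and $1\le i_1<\dots<i_\nu<j$. Now a product of $\nu$ distinct integers of $[1,N]$ divides $\Pi_\nu$. To see this, fix a prime $q$ and let $v$ be the $i$-th largest of their $q$-adic valuations. There are at least $i$ multiples of $q^v$ in $[1,N]$, so $q^v$ divides $d_{\lfloor N/i\rfloor}$. Applying this to $i_1\cdots i_\nu$ and to $i_1\cdots i_\nu j^\delta$, we find $\Pi_{M-1}\Pi_{M-1+\delta}\,c_j\in\Z$.

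Altogether, $u_k\in\Q$ and $|D_nu_k|_q\le e^{2NL_q(x)}$ for $k\le N$.
\end{proof}

\subsection{Absolute values of the approximations}

\begin{proposition}\label{prop:arch}
If $2x\notin\Z$, then $\limsup_{n\to\infty}|\Lambda_{n,\ell}|^{1/n}\le C_1(m)$.
\end{proposition}

\begin{proof}
Write $R=R_{n,\ell}$. Its poles are the points $\xi=y-j$ with $y\in\{x,1-x\}$ and $0\le j\le n$. Since $2x\notin\Z$, they are simple, and their distance to the line $\mathrm{Re}\,t=\frac12$ is bounded below independently of $n$. In particular, the integral $\psi(R)$ makes sense. Let $\rho_\xi\in\Q$ be the residue of $R$ at $\xi$. The forms $\varphi$ and $\psi$ agree on the polynomial $R-\sum_\xi\rho_\xi/(t-\xi)$, so
\begin{equation}\label{eq:compare}
\Lambda_{n,\ell}=\psi(R)-\sum_\xi\rho_\xi\Big(F(\xi)+\psi\Big(\frac1{t-\xi}\Big)\Big).
\end{equation}
Here $\psi(1/(t-\xi))=O(1)$. Moreover, $F(\xi)$ is a rational number of size $O(n)$, by Proposition~\ref{prop:phi}\,\ref{phi:F} and the assumption $F(x)\in\Z$.

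\smallskip

\emph{The residues.} At $\xi=y-j$ we have
\[
\rho_\xi=\pm\frac{(2\xi+n-1)\,Y_n(\xi)^\ell\,(y-j)_n^m}{n!^{m-2}\,j!\,(n-j)!\,(2y-1-j)_{n+1}}.
\]
For a fixed $a\notin\Z$ we have $(a)_k/k!\sim k^{a-1}/\Gamma(a)$. Hence $|(a-j)_n|=|(1-a)_j(a)_{n-j}|$ agrees with $j!\,(n-j)!$ up to a factor lying between two fixed powers of $n$, and so does $|(a-j)_{n+1}|$. Taking $a=y$ and $a=2y-1$, we get
\[
|\rho_\xi|\le n^{O(1)}\binom nj^{2-m}\le n^{O(1)}.
\]
The sum in~\eqref{eq:compare} is therefore bounded by a power of $n$.

\smallskip

\emph{The integral.} Let $t=\frac12+\ii\tau$. For $y\in\{x,1-x\}$ and $j\ge0$,
\[
\Big|\frac{t+j}{t+j-y}\Big|\le1+\frac{|y|}{|j+\frac12-y|}=1+O\Big(\frac1{j+1}\Big).
\]
Multiplying over $j<n$ gives $|(t)_n/(t-y)_{n+1}|\le n^{O(1)}$, uniformly in $\tau$. Thus
\[
|R(t)|\le n^{O(1)}(1+|\tau|)^{2\ell+1}\,\Big|\frac{(t)_n}{n!}\Big|^{m-2}.
\]
Fix $\theta$ with $0<\theta<\theta_m$. The number $(t)_n/n!$ is the coefficient of $v^n$ in $(1-v)^{-t}$. On the circle $|v|=\sin\theta$ we have $|\arg(1-v)|\le\theta$, so Cauchy's inequality yields
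\[
\Big|\frac{(t)_n}{n!}\Big|\le\frac{e^{\theta|\tau|}}{(\sin\theta)^n\sqrt{1-\sin\theta}}.
\]
Since $(m-2)\theta<\kappa$ and $W(t)=O(e^{-\kappa|\tau|})$, integration gives $\limsup|\psi(R)|^{1/n}\le(\sin\theta)^{2-m}$. We let $\theta$ tend to $\theta_m$, and conclude by~\eqref{eq:compare} and $C_1(m)\ge1$.
\end{proof}

\subsection{\texorpdfstring{$p$}{p}-adic absolute values of the approximations}

\begin{proposition}\label{prop:padic}
We have $\limsup_{n\to\infty}|\Lambda_{n,\ell}|_p^{1/n}\le e^{-2L_p(x)}$.
\end{proposition}

\begin{proof}
We have $R_{n,\ell}=h\cdot n!K_n$, where $h=(2t+n-1)Y_n^\ell\,((t)_n/n!)^m$ has degree $O(n)$ and maps $\Z$ into $\Z$. The $2n+2$ poles of $K_n$, counted with multiplicity, all have $p$-adic absolute value $|x|_p$. So $n!K_n=\sum_k\gamma_kt^k$ with $|\gamma_k|_p\le|n!|_p^2\,|x|_p^{-2n-2-k}$. By Proposition~\ref{prop:phi}\,\ref{phi:padic},
\[
|\Lambda_{n,\ell}|_p\le\max_{k\ge0}|\gamma_k\,\varphi(t^kh)|_p
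=O\Big(n^m\,|n!|_p^2\,|x|_p^{-2n}\max_{k\ge0}\frac{(k+1)^m}{|x|_p^k}\Big).
\]
The last maximum is finite and independent of $n$, and $|n!|_p^{1/n}$ tends to $p^{-1/(p-1)}$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

We first treat a general rational point. For $2x\notin\Z$, the next result is~\cite[Theorem~10.1]{KP} with $f_1$ in place of $f_0$.

\begin{theorem}\label{thm:general}
Let $p$ be a prime, $m\ge3$ an integer, and $x\in\Q$ with $|x|_p>1$ and $2x\notin\Z$. If
\[
f_1(m)+2M\sum_{q\ne p}L_q(x)<2L_p(x),
\]
then $1$ and the $F_s(x)$, $s\in S_m$, are linearly independent over $\Q$.
\end{theorem}

\begin{proof}
Otherwise there are integers $\lambda_s$, not all zero, with $F(x)\in\Z$. Take $\ell$ as in Theorem~\ref{thm:nonzero}. For infinitely many $n$, the rational number $D_n\Lambda_{n,\ell}$ is non-zero, and the product formula gives
\[
1\le D_n\,|\Lambda_{n,\ell}|\cdot|\Lambda_{n,\ell}|_p\prod_{q\ne p}|D_n\Lambda_{n,\ell}|_q.
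\]
Take logarithms, divide by $n$ and let $n$ tend to infinity. Propositions~\ref{prop:den}, \ref{prop:arch} and~\ref{prop:padic} give $0\le f_1(m)-2L_p(x)+2M\sum_{q\ne p}L_q(x)$, contrary to the hypothesis.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:sharp}}]
Take $x=p^{-r}$ if $m$ is even and $x=2p^{-r}$ if $m$ is odd. In all the cases considered, $|x|_p>1$, $2x\notin\Z$, and $L_q(x)=0$ for $q\ne p$. We have $L_p(x)=r\log2$ if $p=2$ and $m$ is odd, and $L_p(x)=(r+\frac1{p-1})\log p$ otherwise. So Theorem~\ref{thm:general} applies.

It remains to identify the values. For even $m$, \eqref{eq:zeta} gives $\zeta_p(s,p^{-r})=p^{-r(s-1)}F_s(x)$. For odd $m$, we have $1+p^r/2\in1+p^{r_p}\Z_p$, because $r\ge3$ when $p=2$. Hence $\omega(p^{-r}+\frac12)=\omega(p^{-r})=p^{-r}$, and
\[
\zeta_p\big(s,p^{-r}+\tfrac12\big)-\zeta_p(s,p^{-r})=-2^sp^{-r(s-1)}F_s(x).\qedhere
\]
\end{proof}

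\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
We check that~\eqref{eq:hyp0} implies the hypothesis of Theorem~\ref{thm:sharp}. For $m=3,4,6$ we have $\theta_m=\pi/2$ and $C_1(m)=1$. For the other values, the inequality $\sin\theta_m\ge2\theta_m/\pi$ gives
\begin{align*}
C_1(m)&\le\Big(\frac{m-2}4\Big)^{m-2}=\Big(\frac M2\Big)^{2M}\le C_0(m)&&(m\ge8\textrm{ even}),\\
C_1(m)&\le\Big(\frac{m-2}2\Big)^{m-2}\le M^{2M}\le\frac{C_0(m)}4&&(m\ge5\textrm{ odd}).
\end{align*}
Thus $f_1(m)\le f_0(m)$ for all $m$, which suffices unless $p=2$ and $m$ is odd.

In that case~\eqref{eq:hyp0} reads $f_0(m)<2(r+1)\log2$. If $m=3$, then $r\ge3$ by assumption, and $f_1(3)=2<2r\log2$. If $m\ge5$, then $f_0(m)\ge8$ forces $r\ge3$, and $f_1(m)\le f_0(m)-2\log2<2r\log2$.
\end{proof}

\begin{remark}
For odd $m$, the deduction in~\cite[Section~10]{KP} uses $|2p^{-r}|_p=p^r$, which holds only for odd $p$. When $p=2$, it is the gain from $C_0$ to $C_1$ that allows us to keep the hypothesis~\eqref{eq:hyp0}.
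\end{remark}

\begin{remark}[{\bf The excluded case}]\label{rem:exception}
Let $(p,r,m)=(2,2,3)$. We have $\omega(\frac34)=-\frac14=-\omega(\frac14)$, and $Z_2(\frac34)=-Z_2(\frac14)$ by~\eqref{eq:reflection}. Therefore
\[
\zeta_2(2,\tfrac34)-\zeta_2(2,\tfrac14)=0\AND\zeta_2(2,\tfrac34)+\zeta_2(2,\tfrac14)=F_2(\tfrac12).
\]
The second number is irrational. This is known from~\cite{Cal,Beu}, and it also follows from the proof above with $x=\frac12$, since the condition $2x\notin\Z$ entered only through Proposition~\ref{prop:arch}. Here $\ell=0$, and $\Lambda_{n,0}=\sum_k\binom nku_k$ by~\eqref{eq:saal}. The recurrence~\eqref{eq:rec} gives $|u_k|\le|u_{k-1}|+|\lambda_2|/k^2$, so that $\Lambda_{n,0}=O(2^n)$. The product formula would then yield $4\log2=2L_2(\frac12)\le2+\log2$, which is false.
\end{remark}

\end{document}
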